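\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ps}{\mathcal{P}_*}
\newcommand{\gs}{g_{\rm s}}
\newcommand{\ls}{\ell_{\rm s}}
\newcommand{\ns}{n_{\rm S}}
\newcommand{\ps}{\phi_{\rm strg}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Brane inflation and the CMB data: prior-independent bounds on the throat geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Cosmic Microwave Background (CMB) constraints on warped brane--anti-brane inflation are strengthened by analytical means. Lorenz, Martin and Ringeval found $\log v>-10$, where $v$ is the volume of the base of the throat divided by that of the unit five-sphere. It is shown that every smooth toric Sasaki--Einstein base contains a closed geodesic of length at most $2\pi(4\pi^2/27)^{1/3}v^{2/3}$. Keeping this curve above the string scale requires a large background charge, whereas the scalar amplitude and tilt bound the same charge from above. For toric throats described by supergravity, this gives $\log v>-3.3$ for any perturbative string coupling, string length and reheating history, and leaves finitely many geometries. The limit becomes $\log v>-2.1$ for the $Y^{p,q}$ and $L^{a,b,c}$ spaces and for an infinite non-toric family. Moreover, slow roll necessarily fails before the tachyon appears, and the energy scale of inflation lies between $1.2\times10^{14}$ and $5\times10^{14}$ GeV. Finally, order-one moduli stabilisation corrections of either sign are included, for which $\log v>-4.7$.
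\end{abstract}

\section{Introduction}

The amplitude and the tilt of the primordial scalar spectrum are now well measured, and they can be used to test the microscopic ingredients of inflationary models. In the scenario of Kachru, Kallosh, Linde, Maldacena, McAllister and Trivedi (KKLMMT)~\cite{KKLMMT}, which builds on~\cite{early}, these ingredients are geometrical. A D3 brane falls towards an anti-D3 brane along a warped cone, and their attraction depends on the volume of the base $X_5$ of the cone. The purpose of this article is to determine which bases are compatible with the data.

The reference result is the Bayesian analysis of Lorenz, Martin and Ringeval (LMR)~\cite{LMR}. With $v={\rm Vol}(X_5)/\pi^3$, they obtained $\log v>-10$ at $95\%$ confidence level. They also found a statistical preference for slow roll to be violated before the branes annihilate. Corrections due to moduli stabilisation were left aside, on the grounds that the additional parameters would erase the constraints.

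There are two reasons to return to the problem. Firstly, the Coulomb potential has recently been recovered in constructions with perturbatively stabilised moduli~\cite{Cicoli}. Secondly, $v$ is not a free number. It is the volume of a Sasaki--Einstein manifold, and making it small affects other properties of that manifold. The potential has since been compared with better data~\cite{Ma,EI,Crossroads} and its corrections have been explored numerically~\cite{Bean,Bird,Agarwal} but, to our knowledge, this second point has not been exploited and no stronger lower limit on $v$ has been derived from the primordial spectrum.

Our argument uses several known results. The field range bound is due to Baumann and McAllister~\cite{BM}, who combined it with the CMB normalisation to obtain an \emph{upper} limit on $v$ in quadratic Dirac--Born--Infeld (DBI) inflation. The toric formulae are those of Martelli, Sparks and Yau~\cite{MSY}. The volume inequality~(\ref{mahler}) was conjectured in~\cite{HSY} and related to Mahler's inequality in~\cite{MS}. The tendency of the field range bound to remove models that inflate until the tachyon appears was observed numerically in~\cite{Bird}. What is new here is the relation between the volume and the shortest Reeb orbit, the limits that it implies, their extension to corrected potentials, and a derivation of the order of events at the end of inflation.

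Section~\ref{s:model} defines the model and its domain of validity. In section~\ref{s:sr}, the data are turned into an upper limit on the background charge. The geometry of the base is studied in section~\ref{s:geo}, and the two are combined in section~\ref{s:res}. Section~\ref{s:corr} deals with moduli stabilisation and section~\ref{s:concl} concludes. Two derivations are given in the appendices. The reduced Planck mass is set to one and $\log$ is the decimal logarithm.

\section{Brane inflation}
\label{s:model}

\subsection{The inflaton potential}

We use the model of~\cite{KKLMMT,LMR}. The throat is a Calabi--Yau cone $\dd r^2+r^2\dd s^2_{X_5}$, with warp factor $h=R^4/r^4$ and
\begin{equation}
R^4=4\pi\gs\ls^4\,\frac{\N}{v}\,.
\label{R}
\end{equation}
Here $\gs\le1$ is the string coupling, $\ls=\sqrt{\alpha'}$ is the string length and $\N\ge1$ is the Ramond--Ramond charge. In the ten-dimensional metric, the base has radius $h^{1/4}r=R$ all along the throat. The anti-brane sits at $r_0$ and the inflaton is $\phi=\sqrt{T_3}\,r$, where $T_3$ is the brane tension. Its potential is
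\begin{equation}
V=\frac{M^4}{1+x}\,,\qquad x\equiv\frac{\mu^4}{\phi^4}\,,\qquad
M^4=4\pi^2v\mu^4,\qquad \mu^4=\frac{\phi_0^4}{\N}\,.
\label{V}
\end{equation}

\subsection{Domain of validity}

Three conditions are imposed. The first two are already used by LMR.

\subsubsection{Inflation inside the throat.}
The warped volume of the throat cannot exceed that of the compact space. The field value $\phi_*$ at which the pivot scale crosses the Hubble radius therefore satisfies~\cite{BM}
\begin{equation}
\phi_*^2<\phi_{\rm UV}^2<\frac4\N\,.
\label{range}
\end{equation}

\subsubsection{End of the brane motion.}
The tachyon appears when the proper distance between the branes is $\ls$, that is at~\cite{Bean,LMR}
\begin{equation}
\ps=\phi_0\,e^{\xi},\qquad \xi\equiv\frac{\ls}{R}\,,\qquad
x_{\rm strg}=\frac{e^{-4\xi}}{\N}\,.
\label{strg}
\end{equation}

\subsubsection{No circle below the string scale.}
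LMR checked that the volume of the throat exceeds $\ls^6$ and found this requirement to be irrelevant. A space can, however, have a large volume and be very thin in some direction.

Every Sasaki--Einstein manifold has a Killing vector $K$ of unit norm, the Reeb vector. Its orbits are geodesics, since $\nabla_KK=-\frac12\nabla|K|^2=0$. Let $2\pi\tau$ be the length of its shortest closed orbit on $X_5$ at unit radius. A string wound along this curve has local mass $\tau R/\ls^2$. If $\tau R<\ls$, it is lighter than the string scale, and ten-dimensional supergravity, from which (\ref{R})--(\ref{strg}) are derived, is not under control. We thus impose the usual requirement
\begin{equation}
\tau R\ge\sigma\ls
\qquad\Longleftrightarrow\qquad
\N\ge\frac{\sigma^4v}{4\pi\gs\tau^4}\,.
\label{sugra}
\end{equation}
Numerical values are quoted for $\sigma=1$, the self-dual radius. Parametric control needs $\sigma\gg1$, which only strengthens the results. For $S^5$ one has $\tau=1$, and (\ref{sugra}) is the familiar condition $4\pi\gs\N\ge1$.

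\section{The slow-roll regime}
\label{s:sr}

\subsection{Slow-roll parameters}

DBI effects are negligible at Hubble crossing in this model~\cite{LMR}. At leading order, the Hubble-flow parameters of the potential (\ref{V}) are
\begin{equation}
\epsilon_1=\frac12\left(\frac{V'}V\right)^2=\frac{8x^2}{\phi^2(1+x)^2}\,,\qquad
\epsilon_2=-2\left(\frac{V'}V\right)'=\frac{8x(5+x)}{\phi^2(1+x)^2}\,.
\label{eps}
\end{equation}
The amplitude $\Ps=V_*/(24\pi^2\epsilon_{1*})$ and the tilt $\delta\equiv1-\ns=2\epsilon_{1*}+\epsilon_{2*}$ read
\begin{equation}
\Ps=\frac{v\phi_*^6(1+x_*)}{48x_*}\,,\qquad
\delta=\frac{8x_*(5+3x_*)}{\phi_*^2(1+x_*)^2}\,.
\label{obs}
\end{equation}
The next order in slow roll gives relative corrections of order $\delta$, namely a few per cent.

\subsection{Data used}

At $k_*=0.05\,{\rm Mpc}^{-1}$, Planck gives $\Ps=(2.10\pm0.03)\times10^{-9}$~\cite{Planck}. The combination of Planck, SPT, ACT and BICEP/Keck gives $\ns=0.9682\pm0.0032$, which moves to $0.9728\pm0.0029$ when DESI is added~\cite{Balkenhol}. We only use
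\begin{equation}
2.0\times10^{-9}\le\Ps\le2.2\times10^{-9},\qquad 0.021\le\delta\le0.039\,.
\label{box}
\end{equation}
This domain contains the two-sigma intervals of all these measurements. A consistent model that violates one of the limits below predicts a spectrum outside (\ref{box}). No prior distribution on the string parameters is involved.

\subsection{How large can the background charge be?}

The product of the two expressions (\ref{obs}) is
\begin{equation}
\Ps\,\delta=v\phi_*^4\,\frac{5+3x_*}{6(1+x_*)}\le\frac56\,v\phi_*^4\,.
\label{product}
\end{equation}
With (\ref{range}) and (\ref{box}), this yields
\begin{equation}
v>\frac3{40}\,\Ps\,\delta\,\N^2\ge c_0\,\N^2,\qquad c_0=3.15\times10^{-12}.
\label{charge}
\end{equation}
The number of e-folds does not appear, so this holds for any reheating history. It also holds for any base, without condition (\ref{sugra}), and improves on the LMR limit as soon as $\N\ge6$. For instance, metastability of the anti-brane at a conifold-type tip requires at least $13$ units of three-form flux~\cite{KPV}. Then $\N\ge13$ and $\log v>-9.3$.

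A much stronger restriction follows from (\ref{sugra}). Eliminating $\N$ between that condition and any inequality $v>c\,\N^2$ gives
\begin{equation}
c\,\sigma^8\,v<(4\pi\gs)^2\,\tau^8 .
\label{test}
\end{equation}
This bounds $v$ from below provided $\tau$ decreases faster than $v^{1/8}$. We now show that it does.

\section{Geometry of the base}
\label{s:geo}

\subsection{Toric bases}

The toric class contains $S^5$, $T^{1,1}$, the $Y^{p,q}$ and $L^{a,b,c}$ spaces and the smooth supersymmetric quotients of these by subgroups of their torus. These are the standard examples with arbitrarily small volume~\cite{BM}. We need the following facts from~\cite{MSY}.

A toric Calabi--Yau cone is specified by a convex lattice polygon $D$, with vertices $w_1,\dots,w_d\in\mathbb Z^2$. The base is smooth if and only if every edge $w_{j+1}-w_j$ is a primitive vector. The cone is a fibration of a three-torus, with $2\pi$-periodic angles $\theta_i$, over
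\begin{equation}
\mathcal C=\{y\in\mathbb R^3:\ n_j\cdot y\ge0\ \text{for all }j\},\qquad n_j=(1,w_j).
\end{equation}
The circle generated by $n_j$ collapses over the $j$-th facet. The Reeb vector of the Einstein metric is $K=b_i\,\partial/\partial\theta_i$, where $b=3(1,\bar w)$ and $\bar w$ is an interior point of $D$. Finally,
\begin{equation}
v=48\,{\rm vol}\left\{y\in\mathcal C:\ b\cdot y\le\tfrac12\right\}.
\label{msy}
\end{equation}
The position of $\bar w$ will not be needed.

Let $|\cdot|$ denote the area and define the integer $\chi\equiv2|D|$, which is the Euler number of a crepant resolution of the cone. Write $y=(y_1,y')$ and $s=y_1+\bar w\cdot y'$. The region in (\ref{msy}) has $0\le s\le1/6$. Its section at fixed $s$ is $-sD^\circ$, where $D^\circ=\{y':(w_j-\bar w)\cdot y'\le1\ \text{for all }j\}$ is the polar polygon. Hence
\begin{equation}
v=48\,|D^\circ|\int_0^{1/6}s^2\,\dd s=\frac2{27}\,|D^\circ|\,.
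\end{equation}
Mahler's theorem~\cite{Mahler} states that $|D|\,|D^\circ|\ge27/4$ for any plane convex polygon and any interior point. Therefore
\begin{equation}
v\ge\frac1\chi\,.
\label{mahler}
\end{equation}

\subsection{How short are the closed geodesics?}

Over the ray where the facets $j$ and $j+1$ meet, two circles of the torus have collapsed. What remains in $X_5$ is a single circle, which is a closed Reeb orbit. These are the orbits that enter the localisation formulae of~\cite{MSY2}.

The vector $m_j=n_j\times n_{j+1}$ is orthogonal to both collapsed directions. It is primitive because, up to order and signs, its last two components are those of $w_{j+1}-w_j$. Thus $m_j\cdot\theta$ is a $2\pi$-periodic coordinate on the orbit. Along the Reeb flow, it advances at the rate
\begin{equation}
|m_j\cdot b|=3\left|\det(w_j-\bar w,\,w_{j+1}-\bar w)\right|=6A_j\,,
\end{equation}
where $A_j$ is the area of the triangle $(\bar w,w_j,w_{j+1})$. The orbit therefore has length $2\pi\tau_j$, with $\tau_j=1/(6A_j)$. Since the $d$ triangles tile $D$, one obtains the sum rule
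\begin{equation}
\sum_{j=1}^d\frac1{\tau_j}=3\chi\,,\qquad\text{whence}\qquad \tau\le\frac{d}{3\chi}\,.
\label{sum}
\end{equation}
As a check, $S^5$ has $(d,\chi,\tau_j)=(3,1,1)$ and $T^{1,1}$ has $(4,2,2/3)$, in agreement with their explicit metrics.

The number of vertices is unbounded, but a lattice polygon with many vertices has a large area~\cite{lattice}. As recalled in appendix~\ref{a:poly},
\begin{equation}
d^3\le4\pi^2\chi\,.
\label{andrews}
\end{equation}
Equations (\ref{mahler}), (\ref{sum}) and (\ref{andrews}) give the geometrical result on which this article rests:
\begin{equation}
\tau^3\le\frac{4\pi^2}{27}\,\frac1{\chi^2}\le\frac{4\pi^2}{27}\,v^2 .
\label{syst}
\end{equation}

We also need a bound at large volume. Pick's formula implies $\chi\ge d-2$, so (\ref{sum}) gives $\tau\le2/3$ for $d\ge4$. For $d=3$ it gives $\tau\le1/2$, unless $\chi=1$. Consequently, $\tau\le2/3$ for every toric base other than $S^5$.

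\subsection{A non-toric family}

Consider the generalised conifolds $z_1z_2+z_3^m+z_4^n=0$, with $m,n\ge2$. Their links admit Sasaki--Einstein metrics when $m<2n$ and $n<2m$~\cite{CS}. The Reeb charges of the coordinates are $(Q/2,Q/2,Q/m,Q/n)$, with $Q=3mn/(m+n)$. The volume ratio is $Q$ divided by the product of these charges~\cite{GMSY}, so that $v=4mn/Q^3$.

The $z_1$ axis lies in the cone and meets the link along a Reeb orbit of length $4\pi/Q$. Hence
\begin{equation}
\tau\le\frac2Q\le\frac23\,,\qquad
\frac\tau v\le\frac{9mn}{2(m+n)^2}\le\frac98\,.
\label{gencon}
\end{equation}
In particular $\tau^3\le27v^2/32$, and the inequality (\ref{syst}) between $\tau$ and $v$ holds for this family too.

\section{Restrictions on the parameter space}
\label{s:res}

\subsection{The volume ratio}

Inserting (\ref{mahler}) on the left-hand side of (\ref{test}) and (\ref{syst}) on the right-hand side, one finds
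\begin{equation}
v\ge\frac1\chi>\left[\left(\frac{27}{4\pi^2}\right)^{8/3}\frac{c\,\sigma^8}{(4\pi\gs)^2}\right]^{3/13}.
\label{master}
\end{equation}
For the Coulomb potential $c=c_0$, and
\begin{equation}
v>5.4\times10^{-4}\left(\frac{\sigma^4}{\gs}\right)^{6/13}.
\label{main}
\end{equation}
This means $\log v>-3.3$ for all $\gs\le1$, and $\log v>-2.9$ for $\gs\le0.1$. Equation (\ref{master}) also gives $\chi<1840$. There are finitely many lattice polygons of bounded area up to lattice equivalence~\cite{LZ}, so only finitely many toric throats remain.

The result is insensitive to the data. Halving the smallest allowed value of $\Ps\delta$ lowers the limit on $\log v$ by $0.07$, and second-order slow-roll terms change (\ref{main}) by about one per cent. The dependence on $\sigma$ is stronger. Even so, if the geodesic is only required to have total length $\ls$, that is $\sigma=1/(2\pi)$, one still has $\log v>-4.8$.

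The $Y^{p,q}$ and $L^{a,b,c}$ spaces and the toric quotients of $S^5$ and $T^{1,1}$ all have $d\le4$. One can then use $\tau\le4/(3\chi)$ directly in (\ref{test}), which gives
\begin{equation}
v\ge\frac1\chi>\left[\left(\frac34\right)^8\frac{c_0\,\sigma^8}{(4\pi\gs)^2}\right]^{1/7}
\simeq7.94\times10^{-3}\left(\frac{\sigma^4}{\gs}\right)^{2/7}.
\label{four}
\end{equation}
Thus $\chi\le125$ and $\log v>-2.1$. By (\ref{gencon}), the same limit on $v$ applies to the generalised conifolds.

Little has been lost in deriving (\ref{four}). The space $Y^{p,0}=T^{1,1}/\mathbb Z_p$ has $v=16/(27p)$ and $\tau=2/(3p)$. For $p=60$, $\gs=1$ and $\N=52000$, it satisfies both (\ref{sugra}) and (\ref{charge}), with $v\simeq9.9\times10^{-3}$.

\subsection{When does slow roll end?}

Following LMR, let $\phi_{\epsilon_2}$ be the field value at which $\epsilon_2=1$ in (\ref{eps}). We show that $\ps<\phi_{\epsilon_2}$ for any base, as soon as $R\ge3\ls/2$, that is $\xi\le2/3$. Since $\xi\le\tau$ by (\ref{sugra}), this condition is automatic for all the bases of section~\ref{s:geo} except $S^5$.

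The function $8x(5+3x)/(1+x)^2$ is increasing, and its value at $x_*$ is $\delta\phi_*^2<0.156$. This implies $x_*<0.004$, and then
\begin{equation}
39.7\,x_*<\delta\,\phi_*^2\le40\,x_*\,.
\end{equation}
The left inequality, with (\ref{range}) and (\ref{strg}), gives $x_{\rm strg}/x_*>9.9\,e^{-4\xi}/\delta$. Notice that $\N$ has cancelled. Using the right inequality,
\begin{equation}
\frac{40\mu^4}{\ps^6}=\frac{40x_*}{\phi_*^2}\left(\frac{x_{\rm strg}}{x_*}\right)^{3/2}
>\frac{9.9^{3/2}}{\sqrt\delta}\,e^{-6\xi}>157\,e^{-6\xi}.
\label{curv}
\end{equation}
Now $\epsilon_2=40f(x)/\mu^2$, where $f(x)=x^{3/2}g(x)$ and $g(x)=(1+x/5)/(1+x)^2$. On $(0,1]$, $g$ decreases while $f$ increases. Since $x_{\rm strg}\le e^{-4\xi}$, one gets
\begin{equation}
\epsilon_2(\ps)=\frac{40\mu^4}{\ps^6}\,g(x_{\rm strg})
>157\,f\!\left(e^{-4\xi}\right)\ge157\,f\!\left(e^{-8/3}\right)>2.5\,.
\end{equation}
As $\epsilon_2$ grows along the trajectory, slow roll has already failed when the tachyon appears. The opposite ordering, which LMR found to be disfavoured, is impossible in this domain. In terms of their variable, (\ref{curv}) reads
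\begin{equation}
\log\left(\frac{\ps}{\mu^{2/3}}\right)<0.2\,,
\end{equation}
whereas their $95\%$ limit is $0.52$.

\subsection{Derived and fundamental parameters}

Eliminating $\phi_*$ and $\mu$ from (\ref{V}) and (\ref{obs}) gives, up to a relative correction of order $x_*$,
\begin{equation}
M^8=\frac{54\pi^4}{3125}\,\frac{\Ps^3\,\delta^5}{v}\,.
\end{equation}
Bishop's comparison theorem imposes $v\le1$ (see~\cite{GMSY}). With (\ref{box}) and (\ref{main}), the energy scale and the tensor-to-scalar ratio $r_{\rm T}=2M^4/(3\pi^2\Ps)$ are bounded on both sides:
\begin{equation}
1.2\times10^{14}\,{\rm GeV}<M<5\times10^{14}\,{\rm GeV},\qquad
2\times10^{-10}<r_{\rm T}<6\times10^{-8}.
\label{scale}
\end{equation}
LMR had $M\lesssim3\times10^{15}$ GeV and no lower limit. Likewise, $v\le1$ turns (\ref{charge}) and (\ref{master}) into $\N<5.7\times10^5$ and $\gs>8\times10^{-8}$, whatever the value of $\alpha'$.

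Nothing has been assumed about cosmic strings. The usual expression for the D-string tension at the tip~\cite{CMP,FT} gives $GT_{\rm D}=M^2/(8\sqrt{\pi\gs})>1.9\times10^{-10}/\sqrt{\gs}$. If these strings are stable and radiate as a Nambu--Goto network, pulsar timing limits of order $10^{-10}$~\cite{PTA} put the remaining window under pressure as well.

\section{Corrections from moduli stabilisation}
\label{s:corr}

Because (\ref{master}) depends on $c$ only through $c^{3/13}$, a rough substitute for (\ref{charge}) is enough to constrain a much wider class of models. Consider radial motion in the potential
\begin{equation}
V=M^4\left[1-\frac{\mu^4}{\phi^4}+\Delta(\phi)\right],
\end{equation}
in the usual vacuum-dominated regime where $V\simeq M^4$ until annihilation. We assume slow roll at the pivot scale. With $u\equiv V'/M^4$, one has
\begin{equation}
v=\frac{3\Ps\,u_*^2}{\mu^4}\,,\qquad
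\delta=3u_*^2-2u'_*\,,\qquad
u'_*=-\frac{20\mu^4}{\phi_*^6}+\Delta''(\phi_*)\,.
\label{gen}
\end{equation}

\subsection{Attractive convex corrections}

Suppose that $\Delta'(\phi_*)\ge0$ and $\Delta''(\phi_*)\ge0$, as for the mass term of~\cite{FT}. Then $u_*\ge4x_*/\phi_*$, and
\begin{equation}
\delta\le3u_*^2+\frac{40x_*}{\phi_*^2}\le\frac{u_*^2}{x_*}\left(\frac52+3x_*\right)
=\frac{5v\phi_*^4}{6\Ps}\left(1+\frac65x_*\right).
\end{equation}
At leading order in $x_*$, this is (\ref{product}). The limits (\ref{charge}), (\ref{main}) and (\ref{four}) are unchanged.

\subsection{Corrections of either sign}

Near an inflection point~\cite{BDKM}, the correction can cancel the Coulomb force, and the previous argument fails. We now assume only that
\begin{equation}
\Delta''(\phi_*)\le\beta\,,\qquad
\Delta'''(\phi)\le\beta\,\frac{\phi_*^6}{\phi^7}\quad\text{for }\ps\le\phi\le\phi_*\,,
\label{class}
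\end{equation}
for some $\beta\in[1,4]$, and that annihilation occurs $N_*\le70$ e-folds after the pivot scale exits.

To interpret (\ref{class}), let $\Delta$ be a sum of any number of powers $\phi^{\alpha_i}$ with $\alpha_i\ge-4$, and let $\eta_i$ be the contribution of each to $\Delta''(\phi_*)$. The conditions hold whenever $\sum_i|\eta_i|\max(1,|\alpha_i-2|)\le\beta$. They thus describe operators making order-one contributions to the $\eta$ parameter, with arbitrary cancellations among them.

The slope at $\phi_*$ still cannot be too small, for the brane would not reach the tip in time. Appendix~\ref{a:corr} makes this quantitative, and shows that either $v>10^{-3}$ or
\begin{equation}
v>3.9\times10^{-18}\,\beta^{-3}\,\N^2 .
\label{cbeta}
\end{equation}
Using this value of $c$ in (\ref{master}), with $\sigma=1$, one obtains
\begin{equation}
v>\min\left(10^{-3},\ 2.3\times10^{-5}\,\beta^{-9/13}\gs^{-6/13}\right).
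\end{equation}
Hence $\log v>-4.7$ for $\beta=1$, and $\log v>-5.1$ for $\beta=4$.

\section{Conclusions}
\label{s:concl}

We have combined the measured scalar spectrum with the requirement that the base of the throat be describable in supergravity. Four results follow.

Firstly, a toric base of small volume contains a short closed geodesic, see (\ref{syst}). This raises the limit $\log v>-10$ to $\log v>-3.3$ and leaves finitely many toric geometries. For diagrams with at most four vertices, and for the generalised conifolds, the limit is $\log v>-2.1$.

Secondly, slow roll fails before the tachyon appears in every viable Coulomb model with $R\ge3\ls/2$, whatever the base.

Thirdly, the energy scale of the Coulomb model is fixed to within a factor of about four, see (\ref{scale}).

Fourthly, moduli stabilisation does not erase the constraint on the geometry. For the corrections (\ref{class}), the limit on $v$ is still about five orders of magnitude stronger than the one previously obtained without any correction.

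These results have limitations. The spectrum is computed at first order in slow roll, angular motion is ignored, and no new bound on reheating is claimed. Throats that violate (\ref{sugra}) may have a dual description, which we have not studied. Finally, (\ref{syst}) has not been established for all Sasaki--Einstein manifolds. Outside the classes of section~\ref{s:geo}, one is left with the general limit (\ref{charge}) and with the test (\ref{test}), which can be applied to any base once its volume and one closed Reeb orbit are known.

\appendix

\section{Lattice polygons with many vertices}
\label{a:poly}

Inequality (\ref{andrews}) is known~\cite{lattice}, and we include a short derivation. Three consecutive vertices of $D$ span a lattice triangle of area at least $1/2$. The triangle formed by $w_j$ and the midpoints of its two edges therefore has area $S_j\ge1/8$.

Join these midpoints by the parabolic arc tangent to both edges. Its affine length, the integral of the cube root of the curvature, is $2S_j^{1/3}\ge1$. The $d$ arcs form a closed convex curve inside $D$, of affine length $L\ge d$. The affine isoperimetric inequality~\cite{Blaschke} states that $L^3$ is at most $8\pi^2$ times the enclosed area. Hence $d^3\le8\pi^2|D|=4\pi^2\chi$.

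\section{Minimal slope of a corrected potential}
\label{a:corr}

We derive (\ref{cbeta}) for $v\le10^{-3}$ and $\sigma=1$. In that case, (\ref{sugra}) and (\ref{syst}) give $\xi\le\tau<0.0114$. Define
\begin{equation}
z=\frac\phi{\phi_*}\,,\qquad a=\frac{u_*}{\phi_*}\,,\qquad
\eta_{\rm c}=\frac{20\mu^4}{\phi_*^6}\,,\qquad \lambda=0.02\,,\qquad B=1.43\,\beta\,.
\end{equation}

\subsection{Bound on the force}

From (\ref{box}), (\ref{gen}) and (\ref{class}), one has $-u'_*\le\delta/2<\lambda$ and $\eta_{\rm c}<\lambda+\beta\le1.02\beta$. It follows that
\begin{equation}
\phi_*u''\le(6\eta_{\rm c}+\beta)\,z^{-7}\le5Bz^{-7}.
\end{equation}
Integrating twice from $z=1$ gives, for $z\le1$,
\begin{equation}
u\le\bar u\equiv\phi_*\left[a+\lambda(1-z)+\frac B6\left(z^{-5}-6+5z\right)\right].
\end{equation}
The function $\bar u$ increases as the brane descends.

\subsection{Bound on the velocity}

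Slow roll is not assumed after Hubble crossing. For a DBI action with any warped tension $T(\phi)$ and Lorentz factor $\gamma=(1-\dot\phi^2/T)^{-1/2}$, the kinetic energy density is $E=T(\gamma-1)$. It satisfies
\begin{equation}
\dot\phi^2\le2E\le\gamma^2\dot\phi^2,\qquad
\frac{\dd}{\dd t}(E+V)=-3H\gamma\dot\phi^2 .
\end{equation}
A brane that turns back cannot pass its turning point again, so the descent to $\ps$ is monotonic. With $W=\sqrt{2E}/H$ and $3H^2=M^4$, these relations imply
\begin{equation}
\left|\frac{\dd\phi}{\dd N}\right|\le W,\qquad -W\frac{\dd W}{\dd\phi}\le3(u-W).
\end{equation}
Thus $W$ can increase during the descent only where $W<u$. It starts from its slow-roll value $u_*=\bar u(\phi_*)$, and therefore $|\dd\phi/\dd N|\le\bar u$ throughout.

\subsection{Bound on the duration}

Let $Y=1-z^6$. For $0\le z\le1$, one has $6z^5(1-z)\le Y$. One also has $1-6z^5+5z^6\le Y^2$, which reduces to the arithmetic--geometric mean inequality $7z\le6+z^7$. Consequently,
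\begin{equation}
\frac{\dd Y}{\dd N}\le6a+\lambda Y+BY^2\le\left(\sqrt k+\sqrt B\,Y\right)^2,\qquad
k\equiv\max\left(6a,\frac{\lambda^2}{4B}\right).
\end{equation}
Integrating from $Y=0$ to annihilation gives
\begin{equation}
N_*\ge\frac1{\sqrt{kB}}-\frac1{BY_{\rm strg}}\,.
\label{duration}
\end{equation}
By (\ref{range}) and (\ref{strg}),
\begin{equation}
z_{\rm strg}^4=\frac{\eta_{\rm c}\,\phi_*^2}{20}\,\N e^{4\xi}<\frac{\eta_{\rm c}}5\,e^{4\xi}<0.214\,\beta\,,
\end{equation}
so that $BY_{\rm strg}>1.43\beta\,[1-(0.214\beta)^{3/2}]$. This function of $\beta$ is concave and exceeds one at $\beta=1$ and at $\beta=4$, hence on the whole interval.

With $N_*\le70$, equation (\ref{duration}) then yields $\sqrt{kB}>1/71$. Since $\lambda/2<1/71$, one must have $k=6a$, and thus $a>1/(6\times71^2B)$. Finally, (\ref{gen}) and (\ref{range}) give
\begin{equation}
v=\frac{60\,\Ps\,a^2}{\eta_{\rm c}\,\phi_*^4}>\frac{15\,\Ps\,a^2}{4\,\eta_{\rm c}}\,\N^2
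>3.9\times10^{-18}\,\beta^{-3}\,\N^2,
\end{equation}
which is (\ref{cbeta}).

\end{document}
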